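\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{cy}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}
\newtheorem{rk}[lm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Quantifying product separability in limit groups\\ and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that any product $H_1\cdots H_k$ of finitely generated subgroups of a limit group is cut out by one linear equation in a faithful integral representation. The same holds for products of convex-cocompact subgroups of a virtually compact special group. Consequently, an element outside such a product is separated from it in a finite quotient whose order is polynomial in the length of the element. This extends theorems of Brown--Kharlampovich and Kharlampovich--Vdovina from one subgroup to any number of factors. We also show that, in every non-abelian limit group, the degree of the polynomial cannot be bounded independently of the subgroups, even for $k=1$.
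\end{abstract}

\section{Introduction}

A subset $X$ of a group $G$ is \textit{separable} if every $g\notin X$ stays outside the image of $X$ in some finite quotient. A faithful representation $\rho$ \textit{separates $X$ in the Zariski topology} if $\overline{\rho(X)}\cap\rho(G)=\rho(X)$. Louder, McReynolds and Patel \cite{LMP} constructed such representations for finitely generated subgroups of free and surface groups, and deduced polynomial bounds for the separating quotients. Brown and Kharlampovich \cite{BK} did this for limit groups, obtaining a complex representation for each finitely generated non-abelian subgroup. We will replace the subgroup by a product of arbitrarily many subgroups, abelian or not, and we will work over $\Z$.

\begin{theorem}\label{limit}
Let $L$ be a limit group, let $H_1,\ldots,H_k$ be finitely generated subgroups, and let $X=H_1\cdots H_k$. There are a faithful representation $\rho:L\to GL(n,\Z)$ and an integral linear form $\ell$ on $n\times n$ matrices such that
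$$X=\{g\in L:\ \ell(\rho(g))=0\}.$$
In particular, $\overline{\rho(X)}\cap\rho(L)=\rho(X)$.
\end{theorem}

A subgroup of a group acting on a CAT(0) cube complex is \textit{convex-cocompact} if it acts cocompactly on a convex subcomplex.

\begin{theorem}\label{special}
The same conclusion holds if $L$ acts properly, cocompactly and virtually specially on a CAT(0) cube complex and $H_1,\ldots,H_k$ are convex-cocompact.
\end{theorem}

By \cite{Agol,HW}, Theorem \ref{special} applies to all quasiconvex subgroups of cubulated hyperbolic groups. It does not contain Theorem \ref{limit}, since three different lines in $\Z^2$ are never convex-cocompact for the same cocompact cubulation.

\begin{cy}\label{poly}
Let $L$, $X$ and $n$ be as in Theorem \ref{limit} or \ref{special}, and fix a word length on $L$. There is a constant $c$ such that for every $g\in L-X$ there is a homomorphism $\varphi$ from $L$ to a finite group $Q$ with $\varphi(g)\notin\varphi(H_1)\cdots\varphi(H_k)$ and $|Q|\leq c\norm{g}^{n^2}$.
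\end{cy}

A subset of a group is \textit{rational} if it is the image of a regular language.

\begin{cy}\label{rational}
A rational subset of a limit group is separable if and only if some faithful integral representation separates it in the Zariski topology. In that case it is separated by quotients of polynomial size.
\end{cy}

One would like the exponent in Corollary \ref{poly} to depend only on $L$. This is impossible, already in the setting of \cite{LMP,BK}.

\begin{theorem}\label{lower}
Let $L$ be a finitely generated group containing a non-abelian free group, for example a non-abelian limit group. For every $m\geq1$ there is a free subgroup $H\leq L$ of rank $2m$ with the following property. For all large $n$ there is $g\in L-H$ with $\norm g\leq n$ such that every homomorphism $\varphi:L\to Q$ with $\varphi(g)\notin\varphi(H)$ has $|Q|>n^{m/7}$.
\end{theorem}

The closest earlier results are \cite{LMP,BK} and the theorem of Kharlampovich and Vdovina \cite{KV}, which gives Zariski separation and polynomial bounds for one convex-cocompact subgroup of a virtually special group. Hagen and Patel \cite{HP} bound the index of a separating subgroup that need not be normal. Separability of products is due to Ribes and Zalesskii \cite{RZ} for free groups, to Minasyan and Mineh \cite{MM} for limit groups, and to Shepherd \cite{Sh} for special groups. We use these last two theorems and do not reprove them. We know of no earlier polynomial bound for general $k$, even in a free group.

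The proofs first treat products of standard subgroups in a right-angled Coxeter group, by a positivity argument. We then map our group to a Coxeter group by recording the walls that a path crosses in a finite cover, as Haglund and Wise do in \cite{HW}. The main point is that a single cover, independent of $g$, detects whether $g\in X$. Theorem \ref{lower} is proved separately in Section \ref{degree}.

\section{Preliminaries}

\begin{df}
A \textit{coefficient} on a group $G$ is a function $\ell\circ\rho$, where $\rho:G\to GL(n,\Z)$ is a representation and $\ell$ is an integral linear form. A \textit{zero set} is the set of zeros of a coefficient. A \textit{level} is a normal subgroup of finite index.
\end{df}

\begin{lm}\label{zero}
Translates, finite unions and homomorphic preimages of zero sets are zero sets. A zero set of a finite-index subgroup $N\leq G$ is a zero set of $G$.
\end{lm}

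\begin{proof}
Coefficients form a ring, by direct sums and tensor products, and they are preserved by translation and pullback. This gives the first claim. The induced representation shows that a coefficient $f$ on $N$, extended by zero, is a coefficient on $G$. So is $f+1-\mathbf 1_N$, which has the required zeros.
\end{proof}

It suffices to prove that $X$ is a zero set. Indeed, the representation obtained for $X=\{1\}$ is faithful, and it can be added as a direct summand.

From now until Section \ref{cors}, $G$ is a group of one of the two kinds below, with a finite symmetric generating set $S$, word metric $d$, and balls $B_r$ about $1$.

\medskip\noindent\textbf{The Coxeter case.} Here $(G,S)$ is a right-angled Coxeter system, acting on its Davis cube complex; see \cite{Davis}. A subgroup is \textit{admissible} if it is convex-cocompact. Intersections of two admissible subgroups are admissible. For admissible $K$ there is a finite set $B_K\ni1$ such that $KB_K$ is convex. A \textit{standard} subgroup is one generated by a subset of $S$. For $q\in G$, let $C(q)$ be generated by the letters that do not occur in a reduced word for $q$ and commute with all letters that do. Thus $c\in C(q)$ if and only if $q\in C(c)$. We call hyperplanes \textit{walls}, and use the following fact.
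\begin{itemize}
\item[(G)] If $\Omega$ is convex and every wall separating $x$ from $xq$ crosses $\Omega$, then $xc,\,xqc\in\Omega$ for some $c\in C(q)$.
\end{itemize}
To see this, let $xc$ be the point of $\Omega$ nearest to $x$. The same walls separate $x$ and $xq$ from $\Omega$, and they cross all walls separating $x$ from $xq$. Hence $c\in C(q)$, and $xqc$ is the point of $\Omega$ nearest to $xq$.

\medskip\noindent\textbf{The ICE case.} Here $G$ is the last term of a finite chain of extensions of centralizers
\begin{equation}\label{chain}
G_0<G_1<\cdots<G,\qquad G_l=G_{l-1}*_{\gen{u_l}}(\gen{u_l}\times T_l).
\end{equation}
The group $G_0$ is non-abelian free, $T_l\neq 1$ is free abelian, both have finite rank, and $\gen{u_l}$ is its own centralizer in $G_{l-1}$. Every limit group embeds in such a group \cite{KM}. By \cite{Dah}, $G$ is hyperbolic relative to the family $\cP$ of groups $\gen{u_l}\times T_l$, and its finitely generated subgroups are relatively quasiconvex (see \cite{Hr} for the equivalence of the definitions). In this case \textit{admissible} means finitely generated. We take $S$ to contain a basis of each $P\in\cP$.

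A \textit{relative geodesic} is a geodesic for the generating set $S\cup\bigcup\cP$. Distances are still measured by $d$. For $P\in\cP$, choose a $P$-equivariant map $\pi:G\to P$ that sends each point to a nearest point in the relative metric. There is a constant $\nu$ for which the following standard facts hold.
\begin{itemize}
\item[(R1)] In an $n$-gon of relative geodesics, each vertex on one side is within $n\nu$ of a vertex on another side \cite[Theorem 3.26]{O1}.
\item[(R2)] If $U$ is at finite Hausdorff distance from an admissible subgroup, then the vertices of all relative geodesics with ends in $U$ lie in a bounded neighbourhood of $U$.
\item[(R3)] For a relative geodesic from $z$ to $z'$, either $d(\pi z,\pi z')\leq\nu$, or each of $\pi z,\pi z'$ is within $\nu$ of one of its vertices.
\end{itemize}
Here (R2) is relative quasiconvexity combined with (R1). Fact (R3) follows from the bound on isolated components of geodesic polygons \cite[Proposition 3.2]{O2}. If the geodesic misses $P$, apply that bound to the quadrilateral $z,\pi z,\pi z',z'$. Otherwise apply it to the triangles formed with the first and last vertices in $P$. By (R3), $\pi$ is Lipschitz.

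\begin{df}
In either case, a \textit{product set} is a finite union of sets $c_0K_1c_1\cdots K_nc_n$ with $n\geq0$, $c_j\in G$ and $K_j$ admissible.
\end{df}

Product sets are separable, by \cite[Theorem 2.2]{MM} in the ICE case and by \cite[Theorem 1.1]{Sh} in the Coxeter case. They are closed under products and inversion. They are also closed under intersection with a coset of a level $N$, as one sees by splitting each $K_j$ into cosets of $K_j\cap N$.

\begin{lm}\label{approx}
Fix $k$ and a finite family $\cU$ of product sets. Every level $N$ contains a level $N^*$ with the following property. If $g_1\cdots g_n\in N^*$, where $n\leq k+2$ and $g_j\in U_j\in\cU$, then $g_1'\cdots g_n'=1$ for some $g_j'\in U_j\cap Ng_j$.
\end{lm}

\begin{proof}
There are finitely many sets $(U_1\cap Ng_1)\cdots(U_n\cap Ng_n)$, and they are separable. Choose $N^*$ disjoint from those that do not contain $1$.
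\end{proof}

In the next two lemmas, either $C\in\cP$ and $\pi$ is as above, or $C$ is a standard subgroup and $\pi$ is the nearest point projection to $C$.

\begin{lm}\label{proj}
For every admissible $K$ there are a number $r$ and a finite family $\cA$ of admissible subgroups of $C$ such that, whenever $y'\in yK$, some $A\in\cA$ satisfies
$$\pi(y)^{-1}\pi(y')\in AB_r,\qquad \pi(y)A\pi(y)^{-1}\subset yKy^{-1}.$$
In the ICE case, either $A=1$, or $A=C\cap bKb^{-1}$ with $b\in B_r$ and $\pi(y)b\in yK$.
\end{lm}

\begin{proof}
Put $q=\pi(y)^{-1}\pi(y')$. In the ICE case, (R2) and (R3) show that either $q\in B_\nu$, or $\pi(y)b,\pi(y')b'\in yK$ for some $b,b'$ of bounded length. In the second event $q\in C\cap bKb'^{-1}$. This is one of finitely many sets, and it is a right coset of $A=C\cap bKb^{-1}$.

In the Coxeter case, a wall separating $\pi(y)$ from $\pi(y')$ separates $y$ from $y'$. By (G), $\pi(y)c\in yKb$ and $\pi(y')c\in yKb'$ for some $c\in C(q)$ and $b,b'\in B_K$. So $q\in C\cap C(c)\cap b^{-1}Kb'$. Again this is one of finitely many sets, and it is a right coset of $A=C\cap C(c)\cap b^{-1}Kb$. The required inclusion holds because $c$ centralizes $A$.
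\end{proof}

\begin{lm}\label{meet}
If $U$ is a product set, then so is $C\cap U$.
\end{lm}

\begin{proof}
We may assume $U=c_0K_1c_1\cdots K_nc_n$. Let $g=c_0k_1c_1\cdots k_nc_n\in C\cap U$. Put $y_l=c_0k_1\cdots k_{l-1}c_{l-1}$, $p_l=\pi(y_l)$ and $p_{n+1}=g$. Since $\pi$ is Lipschitz, Lemma \ref{proj} gives $p_{l+1}\in p_lA_le_l$ with $p_lA_lp_l^{-1}\subset y_lK_ly_l^{-1}$. Here $p_1$, the elements $e_l\in C$ and the groups $A_l$ range over finite sets independent of $g$. Now
$$g\in p_1A_1e_1\cdots A_ne_n=\Big(\prod_l p_lA_lp_l^{-1}\Big)g\subset\Big(\prod_l y_lK_ly_l^{-1}\Big)g=U.$$
So $C\cap U$ is a finite union of sets $p_1A_1e_1\cdots A_ne_n$.
\end{proof}

\section{Proof of Theorem \ref{special}}

We begin with a case on which both theorems rest. Let $(W,V)$ be a right-angled Coxeter system with $V$ finite, and let $I_1,\ldots,I_k\subset V$. A \textit{grading} of a word $t_1\cdots t_n$ assigns to each position $j$ a number $\iota(j)\in\{1,\ldots,k\}$, so that $t_j\in I_{\iota(j)}$, and $\iota(i)\leq\iota(j)$ whenever $i<j$ and $t_i,t_j$ do not commute.

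\begin{prop}\label{cox}
The set $\gen{I_1}\cdots\gen{I_k}$ is a zero set of $W$. A reduced word represents one of its elements if and only if it has a grading.
\end{prop}

\begin{proof}
Call a word a \textit{chain} if no two consecutive letters commute. Say that a word \textit{splits} if it is a concatenation of $k$ possibly empty words over $I_1,\ldots,I_k$, in this order. For a reduced word the following are equivalent:
\begin{itemize}
\item[(a)] it represents an element of $\gen{I_1}\cdots\gen{I_k}$;
\item[(b)] every chain that occurs in it as a subsequence splits;
\item[(c)] it has a grading.
\end{itemize}
If (a) holds, some reduced word for the element splits, by the deletion condition. Reduced words for one element differ by commutations, so they contain the same chains. This gives (b).

Assume (b). Define $\iota(j)$ inductively as the least number such that $t_j\in I_{\iota(j)}$ and $\iota(j)\geq\iota(i)$ for all $i<j$ with $t_it_j\neq t_jt_i$. By induction there is a chain ending at position $j$ whose last letter lies, in every splitting, in a factor numbered at least $\iota(j)$. It is obtained by appending $t_j$ to the chain for such an $i$ with $\iota(i)$ maximal, or is $t_j$ alone if there is no such $i$. If $\iota(j)$ did not exist, this chain would not split. So (c) holds. Finally, a graded word can be sorted by commutations, which gives (a).

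Let $W$ act on $\Z^V$, with basis $(\alpha_s)$, by the Tits representation. Thus $s\alpha_s=-\alpha_s$, and for $t\neq s$ we have $s\alpha_t=\alpha_t$ or $s\alpha_t=\alpha_t+2\alpha_s$ according as $s,t$ commute or not. For a word $t_1\cdots t_n$ put $\beta_j=t_1\cdots t_{j-1}\alpha_{t_j}$. For a chain $\sigma=s_1\cdots s_m$ form the iterated sum, in the manner of Chen \cite{Chen},
$$F_\sigma(t_1\cdots t_n)=\sum_{\substack{j_1<\cdots<j_m\\ t_{j_1}=s_1,\ldots,t_{j_m}=s_m}}\beta_{j_1}\otimes\cdots\otimes\beta_{j_m},\qquad F_\emptyset=1.$$
Since $\sigma$ is a chain, no term uses two adjacent positions with equal or commuting letters. Swapping adjacent commuting letters therefore leaves $F_\sigma$ unchanged. Inserting $ss$ adds terms that cancel in pairs. So $F_\sigma$ is a function on $W$, and
$$F_\sigma(gh)=\sum_{\sigma=\sigma'\sigma''}F_{\sigma'}(g)\otimes gF_{\sigma''}(h).$$
Hence the coordinates of the $F_{\sigma''}$, over all suffixes $\sigma''$ of $\sigma$, span a free abelian group of finite rank that is invariant under left translation. A basis $\mathbf f$ of this group, written as a column, satisfies $\mathbf f(gh)=\rho(g)\mathbf f(h)$ for an integral representation $\rho$. Taking $h=1$ shows that the sum $f_\sigma$ of the coordinates of $F_\sigma$ is a coefficient.

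In a reduced word every $\beta_j$ is a positive root, that is, a non-zero vector with non-negative coordinates. So $f_\sigma(g)\geq0$, with equality exactly when $\sigma$ does not occur in a reduced word for $g$. By Higman's lemma \cite{Hig}, the set of non-splitting chains has finitely many minimal elements in the subsequence order. By (b), the sum of the corresponding $f_\sigma$ vanishes exactly on $\gen{I_1}\cdots\gen{I_k}$.
\end{proof}

Both theorems will be deduced as follows. A \textit{route} (compare \cite{Sh}) is a tuple $h=(h_1,\ldots,h_k)$ with $h_i\in H_i$. It determines cosets $Z_i=h_1\cdots h_iH_i$, and $Z_i$ also contains $h_1\cdots h_{i-1}$. We will choose a level $M$, a map $\theta:G\to W$ with $\theta(mg)=\theta(m)\theta(g)$ for $m\in M$, and sets $I_i\subset V$ depending only on $h$ modulo $M$. Put
\begin{equation}\label{E}
E_h=\{g\in Mh_1\cdots h_k:\ \theta(g)\in\gen{I_1}\cdots\gen{I_k}\}.
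\end{equation}
There are finitely many sets $E_h$, and they are zero sets by Proposition \ref{cox} and Lemma \ref{zero}. It will remain to prove that $X=\bigcup_hE_h$.

\begin{proof}[Proof of Theorem \ref{special}]
By \cite[Proposition 3.10 and Theorem 4.2]{HW}, after subdividing if necessary, there is a level $L_0$ of $L$ that embeds in a finitely generated right-angled Coxeter group $G$, with an equivariant convex embedding of the cube complex in the Davis complex. The set $X$ is a finite union of translates of products of conjugates of the groups $H_i\cap L_0$. By Lemma \ref{zero} we may therefore assume $L=G$.

Write $J_i=B_{H_i}$, so that $H_iJ_i$ is convex. Define finite families by $\cS_0=\{\{1\}\}$ and
$$\cS_i=\{(C\cap\Sigma H_ib)\,b'^{-1}H_i:\ \Sigma\in\cS_{i-1},\ C\text{ standard},\ b,b'\in J_i\}.$$
Their members are product sets by Lemma \ref{meet}. Let $\cU$ consist of the standard subgroups and all sets $b'^{-1}H_ib$ and $\Sigma H_ib$ as above. Choose a level $N_0$ disjoint from every $\Sigma\in\cS_k$ that does not contain $1$. Put $N_{j+1}=N_j^*$ and $M=N_{k+|S|}$.

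Let $V$ be the set of $M$-orbits of walls. Each orbit has a type in $S$. Two distinct generators of $W$ are declared to commute when their types are distinct and commute. Let $\theta(g)$ be the product of the orbits of the walls crossed by a path from $1$ to $g$. This does not depend on the path. Let $I_i$ consist of the orbits of the walls crossing $Z_iJ_i$. A path running successively through $Z_1J_1,\ldots,Z_kJ_k$ shows that $h_1\cdots h_k\in E_h$.

Conversely, let $g\in E_h$. A geodesic to $g$ gives a reduced word for $\theta(g)$, because taking types defines a homomorphism $W\to G$. Sorting a grading of this word gives a geodesic $g=q_1\cdots q_k$ in which each wall crossed by the segment $q_i$ crosses some $M$-translate of $Z_iJ_i$. Put $x_i=q_1\cdots q_i$.

\medskip\noindent\textit{Claim. There is a left coset $Y\subset N_kZ_i$ of $H_i$ such that all walls of the segment $q_i$ cross $YJ_i$.}

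Start with $Y=Z_i$ and $j=k+|S|$, and read $q_i$ one letter at a time. Suppose that $Y\subset N_jZ_i$ works for a prefix $q$. Let $x=x_{i-1}q$, let $s$ be the next letter, and let $w$ be the wall between $x$ and $xs$. By (G), $Y=xcb'^{-1}H_i$ with $c\in C(q)$ and $b'\in J_i$. Some edge $\{x\kappa,x\kappa s\}$ dual to $w$, with $\kappa\in C(s)$, lies in an $N_j$-translate of $YJ_i$. Thus
$$\kappa^{-1}\,c\,(b'^{-1}\eta b)\in N_j\quad\text{for some }\eta\in H_i,\ b\in J_i\text{ with }bs\in H_iJ_i.$$
Lemma \ref{approx} gives $c'\in C(q)\cap N_{j-1}c$ such that $w$ crosses $Y'J_i$, where $Y'=xc'b'^{-1}H_i\subset N_{j-1}Z_i$. The element $xc'c^{-1}x^{-1}$ takes $Y$ to $Y'$ and preserves every wall of $q$. So $Y'$ works for $qs$. If $C(qs)=C(q)$, this element also preserves $w$. Then $Y$ itself works for $qs$, and we keep $Y$ and $j$. The standard subgroup $C(q)$ decreases at most $|S|$ times, which proves the claim.

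\medskip
We now find, by induction on $i$, sets $\Sigma_i\in\cS_i$ with
$$x_i\Sigma_i\subset H_1\cdots H_i,\qquad h_1\cdots h_i\in N_{k-i}\,x_i\Sigma_i.$$
Take $\Sigma_0=\{1\}$. The claim and (G) give $c\in C(q_i)$ and $b,b'\in J_i$ such that $x_{i-1}cb^{-1}$ and $x_icb'^{-1}$ lie in $Y$. In particular $bq_ib'^{-1}\in H_i$. By the inductive hypothesis, $c\in N_{k-i+1}\Sigma_{i-1}H_ib$. By Lemma \ref{approx}, the set $\Theta=C(q_i)\cap\Sigma_{i-1}H_ib$ meets $N_{k-i}c$. Put $\Sigma_i=\Theta b'^{-1}H_i$. Since $q_i$ centralizes $\Theta$,
$$x_i\Sigma_i=x_{i-1}\Theta b^{-1}H_i\subset x_{i-1}\Sigma_{i-1}H_i,$$
and both properties follow.

Finally, $x_k=g\in Mh_1\cdots h_k$. So $\Sigma_k$ meets $N_0$, and hence contains $1$. Therefore $g\in X$.
\end{proof}

\section{Proof of Theorem \ref{limit}}

By Lemma \ref{zero} we may assume that $L$ is the group $G$ in (\ref{chain}). The walls of one cubulation do not distinguish a diagonal line in a flat from the whole flat, so we will use several cubulations at once.

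Fix $r$ so that Lemma \ref{proj} holds for all $H_i$ and all $P\in\cP$. Let $\cA_P$ be the finite family of subgroups generated by some (possibly none) of the groups $P\cap bH_ib^{-1}$ with $b\in B_r$. Choose a finite set $\Lambda_P=-\Lambda_P$ of non-zero homomorphisms $P\to\Z$ such that, for each $A\in\cA_P$, those vanishing on $A$ span $\mathrm{Hom}(P/A,\mathbb Q)$. Then for every $c$ the set
\begin{equation}\label{cosets}
\{p\in P:\ \lambda(p)\leq c\text{ for all }\lambda\in\Lambda_P\text{ with }\lambda(A)=0\}
\end{equation}
is a finite union of cosets of $A$.

In this section a \textit{wall} $w$ is a partition of $G$ into two non-empty sides. Its stabilizer is $G_w$, and $\partial w$ is the set of ends of the $S$-edges that cross it. Distances to $w$ mean distances to $\partial w$.

\begin{prop}\label{walls}
There is a $G$-invariant set $\cW$ of walls, with finitely many orbits, such that:
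\begin{itemize}
\item[(W1)] each $G_w$ is finitely generated and has finitely many orbits on $\partial w$;
\item[(W2)] the number of walls separating $x$ from $y$ tends to infinity with $d(x,y)$;
\item[(W3)] for every $D$ there is $D'$ such that, if $y\in\partial w$ and $d(z,w)>D'$, then some wall $w'$ with $D<d(w,w')\leq D'$ separates $y$ from $z$;
\item[(W4)] for each $P\in\cP$ and $\lambda\in\Lambda_P$ there is a wall $w_\lambda$ that, for some $c$, separates $\{p\in P:\lambda(p)>c\}$ from $\{p\in P:\lambda(p)<-c\}$.
\end{itemize}
\end{prop}

\begin{proof}
In this proof a \textit{complex} is a compact non-positively curved cube complex. Suppose that a finite-index subgroup $K\leq G$ is the fundamental group of a complex $\cX$. Choose a vertex $o$ of $\widetilde{\cX}$ and a right transversal for $K$. Define a $K$-equivariant quasi-isometry $\psi:G\to\widetilde{\cX}$ by $\psi(\kappa t)=\kappa o$, for $\kappa\in K$ and $t$ in the transversal. Pull back the hyperplanes, discard trivial partitions, and take all $G$-translates.

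If $w$ is the pullback of $\hat w$, then the stabilizer of $\hat w$ acts cocompactly on $\hat w$ and cofinitely on $\partial w$. This gives (W1), and shows that $\psi(\partial w)$ and $\hat w$ are uniformly Hausdorff close. Only boundedly many hyperplanes give the same wall, so (W2) holds. For (W3), take a shortest edge path from the carrier of $\hat w$ to $\psi(z)$. Among its first $n\dim\cX$ hyperplanes there are $n$ nested ones. The last of these separates $\psi(z)$ from the carrier, and its distance from the carrier is between $n-1$ and $n\dim\cX$. For $n$ large in terms of $D$, its pullback serves as $w'$. Properties (W1)--(W3) pass to finite unions. So it suffices to construct at least one complex, and one satisfying (W4) for each $\lambda$.

We glue tori along cores, as in Wise's cubulation of limit groups \cite{Wise}. Suppose that $K_{l-1}=\pi_1\cX$ has finite index in $G_{l-1}$. Let $K_l$ be its preimage under the retraction $G_l\to G_{l-1}$ that kills $T_l$. By Bass--Serre theory, $K_l$ is obtained from $K_{l-1}$ by amalgamating finitely many groups isomorphic to $\gen v\times T_l$ along subgroups $\gen v$, where $v$ is conjugate in $G_{l-1}$ to a non-zero power of $u_l$. Such a $v$ is loxodromic, so $\gen v$ is full and relatively quasiconvex in $K_{l-1}$. By \cite[Theorem 1.1]{SW} it is convex-cocompact, and so it is represented by a local isometry of complexes $\cY_v\to\cX$. Join $\cX$ to the product of $\cY_v$ with a torus by the cylinder $\cY_v\times[0,1]$. Doing this for every $v$ gives a complex with fundamental group $K_l$, in which $\cX$ is locally convex. In particular, every $G_l$ is the fundamental group of a complex.

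Now let $P=\gen u\times T$, with $u=u_i$ and $T=T_i$, and let $\lambda\in\Lambda_P$. If $\lambda(u)=0$, put $m=1$ and $T'=T$, and choose a basis of $T'$ with all but its first element in $\ker\lambda$. Otherwise put $m=|\lambda(u)|$ and $T'=\ker\lambda\cap(\gen u\times T^m)$, with any basis. Here $T^m$ is the subgroup of $m$-th powers. In both cases
$$P':=\gen u\times T^m=\gen u\times T'.$$
The kernel $K_i$ of the map $G_i\to T/T^m$ that kills $G_{i-1}$ is an amalgam of $P'$ with $|T/T^m|$ copies of $G_{i-1}$ along $\gen u$. Realize it by joining that many copies of a complex for $G_{i-1}$ to the product of $\cY_u$ with the torus given by the basis of $T'$. Then continue up the chain as in the previous paragraph.

The resulting group $K$ satisfies $K\cap P=P'$. The universal cover of its complex contains a convex subcomplex $\widetilde{\cY}_u\times\mathbb R^{\operatorname{rank}T}$ on which $\gen u\times T'$ acts as a product. After subdividing, $u$ has a combinatorial axis in $\widetilde{\cY}_u$ \cite{Hag}. Put $o$ on this axis, and choose the transversal to contain one for $P'$ in $P$. If $\lambda(u)\neq0$, any hyperplane crossing the axis gives $w_\lambda$. If $\lambda(u)=0$, use a hyperplane dual to the first coordinate of $\mathbb R^{\operatorname{rank}T}$.
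\end{proof}

All walls below belong to $\cW$. By (W1), only finitely many lie within a given distance of $1$.

For each $p\in P$ fix an $S$-path in $P$ from $1$ to $p$ that uniformly fellow-travels the straight segment in $P\otimes\mathbb R$. Substituting these paths for the peripheral edges of a relative geodesic gives its \textit{expansion}. By (R1), the diameter of the expansion is bounded in terms of the distance between its ends.

Let $D\geq2$ bound the lengths of the relators in a finite presentation of $G$ on $S$. Choose $r_0$ so that any two points of a left coset of an $H_i$ are joined by an $S$-path within $r_0$ of that coset.

\begin{lm}\label{gate}
There are constants $R_0,R$ with the following property. Let $x$ be a vertex of a relative geodesic whose expansion crosses a wall $w$ before $x$ and a wall $w'$ after $x$. Suppose that $d(x,w)>R$ and $d(x,w')>R$. Then:
\begin{enumerate}
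\item $d(w,w')>D$;
\item if $z_0,\ldots,z_n$, with $n\leq k$, satisfy $d(z_0,w)\leq r_0$ and $d(z_n,w')\leq r_0$, and each pair $z_{l-1},z_l$ lies in a left coset $Y_l$ of some $H_i$, then $d(x,Y_l)\leq R_0$ for some $l$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\sigma$ be a constant in (R2) for all the cosets and all the sets $\partial w$. Put $c=\max(D,r_0)$ and $R_0=(k+2c+5)\nu+\sigma$. Let $R\geq R_0+c$ bound the diameters of expansions whose ends are at most $R_0$ apart.

Take points $q\in\partial w$ and $q'\in\partial w'$ on the expansion, before and after $x$. Let $y$ begin the relative edge whose expansion contains $q$, and let $y'$ end the one whose expansion contains $q'$. By the choice of $R$, both $y$ and $y'$ are more than $R_0$ from $x$.

In (2), close up the segment $[y,y']$ to a polygon with the following sides: an edge from $y$ to $q$, a relative geodesic with ends in $\partial w$, at most $c$ edges from $S$, the sides $[z_{l-1},z_l]$, and then the corresponding sides for $w'$. By (R1) and (R2), $x$ is within $R_0$ of $y$, of $y'$, of the $c$-neighbourhood of $\partial w\cup\partial w'$, or of some $Y_l$. Only the last is possible. If (1) failed, there would be such a polygon with no $Y_l$, a contradiction.
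\end{proof}

\noindent\textbf{Blocks and strings.} By (W2), choose $\Delta\geq R_0$ so that any two points at distance at least $\Delta$ are separated by a wall more than $R$ from both. Let $\Delta'\geq\Delta$ bound the diameters of expansions whose ends are at most $\Delta$ apart.

By (W4), $\lambda$ vanishes on $P\cap G_{w_\lambda}$. Lemma \ref{proj} with $y=1$ then shows that $\lambda\pi$ is bounded on $\partial w_\lambda$. Choose $c_1$ so that for all $P$ and $\lambda\in\Lambda_P$:
\begin{itemize}
\item (W4) holds with $c=c_1$;
\item $\lambda\pi$ is $c_1$-Lipschitz, and $|\lambda\pi|\leq c_1$ on $\partial w_\lambda$;
\item if $\lambda(p)>0$, then $\lambda$ never drops by more than $c_1$ from one point of the path chosen for $p$ to a later point.
\end{itemize}
Fix $a_\lambda\in P$ with
\begin{equation}\label{large}
\lambda(a_\lambda)>c_1(2\Delta'+R+D+r_0+kr+3).
\end{equation}

Let $\gamma$ be a relative geodesic from $1$ to $g$. Put $x_0=1$, and let $x_j$ be the first vertex after $x_{j-1}$ with $d(x_{j-1},x_j)\geq\Delta$. This process stops at a vertex $x_n$ with $d(x_n,g)<\Delta$. The segment $[x_{j-1},x_j]$ is the $j$-th \textit{block}. A wall \textit{belongs} to this block if it separates $x_{j-1}$ from $x_j$ and is more than $R$ from both. By Lemma \ref{gate}(1) with $w=w'$, the expansion of $\gamma$ crosses such a wall only inside this block.

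Let $y$ be the vertex preceding $x_j$, so that $d(x_{j-1},y)<\Delta$. If the last edge of the block is labelled by $p\in P$, call $\lambda\in\Lambda_P$ \textit{active} when $\lambda(p)\geq2\lambda(a_\lambda)$. The block is \textit{long} if some $\lambda$ is active, and \textit{short} otherwise. By (\ref{cosets}) with $A=1$, short blocks have bounded diameter.

To each block we attach one or more \textit{strings}, which are sequences of walls belonging to it. A short block gets one string, consisting of any one wall that belongs to it. A long block gets, for each active $\lambda$, the string
$$v_l=ya_\lambda^{\,l}w_\lambda,\qquad 1\leq l\leq\lfloor\lambda(p)/\lambda(a_\lambda)\rfloor-1.$$
The function $\mu(z)=\lambda\pi(y^{-1}z)$ is $c_1$-Lipschitz, and it is within $c_1$ of $l\lambda(a_\lambda)$ on $\partial v_l$. So (\ref{large}) has the following consequences. The wall $v_l$ separates $y$ from $x_j$, and it is more than $R$ from $x_j$ and from the expansion of $[x_{j-1},y]$. Hence it belongs to the block. Moreover $d(v_l,v_{l+1})>D$, and all crossings of $v_l$ precede all crossings of $v_{l+1}$.

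There is a constant $R_1$, independent of $g$, such that in every string the first wall is within $R_1$ of $x_{j-1}$, consecutive walls are within $R_1$ of each other, and the last wall is within $R_1$ of $x_j$. For the last assertion in a long block, note that the last wall separates $x_j$ from $x_ja_\lambda^{-3}$. Put $D_1=\max(D,D',2R_1)$, with $D'$ from (W3).

\medskip\noindent\textbf{The choice of the cover.} Choose $R_2\geq\Delta$ to exceed the diameter of every short block by $2\Delta$. Make it so large that $B_{R_2}$ meets all the cosets in (\ref{cosets}), for all $P$ and $A\in\cA_P$, with $c=\max_\lambda2\lambda(a_\lambda)$. Consider the finite list consisting of the sets $H_i\cdots H_{i'}$ and, for each $P$, all products of at most $|\Lambda_P|+1$ sets
$$P\cap eH_i\cdots H_{i'}e'^{-1},\qquad i\leq i',\quad e,e'\in B_{2\Delta+r}.$$
These are product sets by Lemma \ref{meet}. So there is a level $N_0$ such that
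\begin{equation}\label{N0}
B_{R_2}\cap N_0\Sigma\subset\Sigma\quad\text{for every $\Sigma$ in the list.}
\end{equation}
Let $\cU$ consist of the $H_i$, the singletons in $B_\Delta$, the sets $Pe$ with $e\in B_{2\Delta+r}$, the sets $(\partial w)B_{r_0}$ with $d(1,w)\leq R_1$, and the inverses of all these. Put $N_1=N_0^*$ and $N_2=N_1^*$. Finally, choose a level $M\leq N_2^*$ such that
\begin{itemize}
\item[(M1)] distinct walls in one $M$-orbit are more than $D_1$ apart;
\item[(M2)] if $D<d(w,w')\leq D_1$, then $d(w,mw')>D$ for all $m\in M$.
\end{itemize}
This is possible because there are finitely many $G$-orbits of pairs of walls at most $D_1$ apart, and each set $\{g:d(w,gw')\leq c\}$ is a finite union of double cosets $G_wgG_{w'}$. Thus $M$ need only miss finitely many double cosets that do not contain $1$.

Let $V=M\backslash\cW$, and call the orbit of a wall its \textit{label}. Two distinct labels commute in $W$ when they have representatives at most $D$ apart. For an $S$-edge, write the labels of the walls it crosses in any order; these labels commute. Let $\theta(g)$ be the product of these words along a path from $1$ to $g$. A relator or a backtrack crosses each wall an even number of times, and all the labels involved commute. So $\theta$ is well defined, and $\theta(mg)=\theta(m)\theta(g)$ for $m\in M$.

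A word in $W$ can be reduced by repeatedly deleting two equal letters such that all letters between them commute with them.

\begin{lm}\label{cancel}
When the word of an $S$-path is reduced in this way, the two letters of each deleted pair come from the same wall.
\end{lm}

\begin{proof}
Consider the first deleted pair that comes from different walls $w,w'$. By (M1), $d(w,w')>D_1$. By (W3), the path between the two crossings crosses some wall $v$ with $D<d(w,v)\leq D_1$ an odd number of times. By (M2), the labels of $v$ and $w$ do not commute. Earlier deletions removed the letters coming from $v$ in pairs, and no such pair enclosed either of our two letters. So a letter coming from $v$ remains between them, a contradiction.
\end{proof}

Fix a route $h$, with cosets $Z_i$.

\begin{lm}\label{lift}
Let $N$ be a level, $x\in G$, $U,U'\in\cU$ and $i\leq i'$. Suppose $z\in xU\cap N^*Z_i$ and $z'\in xU'\cap N^*Z_{i'}$. Then there are points $z_{i-1},\ldots,z_{i'}$ with $z_{i-1}\in xU\cap Nz$, $z_{i'}\in xU'\cap Nz'$ and
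$$z_{l-1}H_l=z_lH_l\subset NZ_l\qquad(i\leq l\leq i').$$
\end{lm}

\begin{proof}
Consecutive cosets $Z_l$ intersect. So there are $g_l\in H_l$ with $zg_i\cdots g_l\in N^*Z_l$ for all $l$, and $zg_i\cdots g_{i'}\in N^*z'$. Apply Lemma \ref{approx} to $(x^{-1}z)g_i\cdots g_{i'}(x^{-1}z')^{-1}$, and multiply the resulting partial products on the left by $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $I_i$ consist of the labels of the walls within $r_0$ of $Z_i$, and define $E_h$ by (\ref{E}). By the choice of $r_0$, we have $h_1\cdots h_k\in E_h$. Let $g\in E_h$. We must show that $g\in X$. If $g\in B_\Delta$, this follows from (\ref{N0}). Otherwise divide a relative geodesic to $g$ into $n\geq1$ blocks as above.

\medskip\noindent\textit{Step 1: placing the ends of the blocks on the route.}
Reduce the word of the expansion, and grade it by Proposition \ref{cox}. Each wall $v$ of a string is crossed an odd number of times. By Lemma \ref{cancel}, one of its letters survives. Choose one, and let $\iota(v)$ be its grade. Then $v$ is within $r_0$ of $MZ_{\iota(v)}$.

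By (M2), consecutive walls of a string have non-commuting labels, so $\iota$ is non-decreasing along each string. Hence the least value $\alpha_j$ of $\iota$ on the strings of block $j$ is attained at a first wall, and the greatest value $\beta_j$ at a last wall.

Let $1\leq j<n$. Take a last wall $w$ of block $j$ with $\iota(w)=\beta_j$, and a first wall $w'$ of block $j+1$ with $\iota(w')=\alpha_{j+1}$. By Lemma \ref{gate}(1), $D<d(w,w')\leq2R_1$. So (M2) gives $\beta_j\leq\alpha_{j+1}$. Apply Lemma \ref{lift}, with $N=N_2$ and $x=x_j$, to the $r_0$-neighbourhoods of $\partial w$ and $\partial w'$. By Lemma \ref{gate}(2), there are $i_j\in[\beta_j,\alpha_{j+1}]$ and $b_j\in B_\Delta$ such that
\begin{equation}\label{place}
x_jb_j\in N_2Z_{i_j}.
\end{equation}
Put $i_0=1$, $b_0=1$, $i_n=k$ and $b_n=x_n^{-1}g$. Then (\ref{place}) holds for all $j$, and $i_{j-1}\leq\alpha_j\leq\beta_j\leq i_j$. It now suffices to prove
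\begin{equation}\label{goal}
(x_{j-1}b_{j-1})^{-1}x_jb_j\in H_{i_{j-1}}\cdots H_{i_j}\qquad(1\leq j\leq n),
\end{equation}
since the product of these $n$ elements is $g$. For a short block, (\ref{goal}) follows from (\ref{place}) and (\ref{N0}). So let block $j$ be long, with $x_j=yp$ and $p\in P$.

\medskip\noindent\textit{Step 2: the directions in which the route crosses $yP$.}
Let $\lambda$ be active, and let $v_1$ and $\mu$ be as in the definition of its string. Apply Lemma \ref{lift}, with $N=N_1$ and $x=x_{j-1}$, to the point $x_{j-1}b_{j-1}$ and the $r_0$-neighbourhood of $\partial v_1$. The indices are $i_{j-1}\leq\iota(v_1)$, and $\iota(v_1)\leq i_j$.

Along the resulting sequence, $\mu$ rises from at most $2c_1\Delta$ to at least $\lambda(a_\lambda)-c_1(r_0+1)$. By (\ref{large}), it rises by more than $c_1r$ in some step $z_{l-1},z_l$. Lemma \ref{proj}, applied to $y^{-1}z_{l-1}$ and $y^{-1}z_l$, gives $y'\in yP$ and $e\in B_r$ with
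$$y'e\in N_1Z_l,\qquad \lambda(P\cap eH_le^{-1})\neq0,\qquad i_{j-1}\leq l\leq i_j.$$
Choose one such triple $(y',e,l)$ for each active $\lambda$. List the triples as $(y_t,e_t,l_t)$, $1\leq t\leq s$, with $l_t$ non-decreasing. Let $A\in\cA_P$ be generated by the groups $P\cap e_tH_{l_t}e_t^{-1}$. No active $\lambda$ vanishes on $A$. By (\ref{cosets}) and the choice of $R_2$, we have $p\in Ap_0$ for some $p_0\in B_{R_2}$.

\medskip\noindent\textit{Step 3: crossing $yP$.}
Add the two triples
$$(y_0,e_0,l_0)=(y,\ y^{-1}x_{j-1}b_{j-1},\ i_{j-1}),\qquad(y_{s+1},e_{s+1},l_{s+1})=(x_j,b_j,i_j).$$
For every $t$ we have $y_te_t\in yPe_t\cap N_1Z_{l_t}$. Lemma \ref{lift}, with $N=N_0$, $x=y$, $U=Pe_t$ and $U'=Pe_{t+1}$, gives
$$y_t^{-1}y_{t+1}\in N_0\Sigma_t,\qquad\text{where }\Sigma_t=P\cap e_tH_{l_t}\cdots H_{l_{t+1}}e_{t+1}^{-1}.$$
Hence $p\in N_0\Sigma$, where $\Sigma=\Sigma_0\cdots\Sigma_s$. Each $\Sigma_t$ is invariant under multiplication by $P\cap e_tH_{l_t}e_t^{-1}$. Since $P$ is abelian, $A\Sigma=\Sigma$. Thus $p_0\in N_0\Sigma$, and (\ref{N0}) gives $p_0\in\Sigma$. Therefore
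$$p\in\Sigma\subset e_0H_{i_{j-1}}\cdots H_{i_j}e_{s+1}^{-1},$$
which is (\ref{goal}).
\end{proof}

\section{Proof of Corollaries \ref{poly}, \ref{rational}}\label{cors}

We reduce modulo a small prime, as in \cite{BR,LMP}. Suppose that an integer polynomial $f$ in the matrix entries vanishes on $\rho(X)$, and that $f(\rho(g))\neq0$. The integer $|f(\rho(g))|$ is at most exponential in $\norm g$. By Chebyshev's estimate, the product of the primes up to $x$ grows exponentially in $x$. So some prime $p=O(\norm g+1)$ does not divide $f(\rho(g))$. Let $\varphi$ be the reduction of $\rho$ modulo $p$. Then $f$ vanishes on $\varphi(X)$ but not at $\varphi(g)$, and $|\varphi(L)|\leq p^{n^2}$. Taking $f=\ell$ proves Corollary \ref{poly}.

The Zariski closure of a set of integer matrices is defined by finitely many integer polynomials. So the same argument applies to any subset separated by a faithful integral representation. Conversely, a separable rational subset of a limit group is a finite union of sets $gH_1\cdots H_k$ with the $H_i$ finitely generated. This is the theorem of Pin and Reutenauer \cite{PR}, extended to limit groups in \cite[Section 2.2]{MM}. Such a union is a zero set by Theorem \ref{limit} and Lemma \ref{zero}. This proves Corollary \ref{rational}. \qed

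\section{The degree of the polynomial bound}\label{degree}

We need short laws for permutation groups of polynomial order. The commutator construction and the decomposition into layers below are standard in the study of laws; see \cite{KT,BT}. The proof depends on the classification of finite simple groups through \cite{GMPS}.

\begin{lm}\label{law}
Fix $m$. For all large $d$ there is a non-trivial word in $F(a,b)$ of length at most $d^{6.5}$ that is a law in every subgroup $\Gamma\leq\mathrm{Sym}(d)$ of order at most $d^{m+1}$.
\end{lm}

\begin{proof}
If $u,v\in F(a,b)$ are non-trivial, then $[u,v^c]\neq1$ for some $c\in\{1,a,b\}$. Start with $a,a^2,\ldots,a^d$, and repeatedly replace pairs of words by such commutators. After $\lceil\log_2d\rceil$ rounds we have a non-trivial word $v_d$ of length at most $10d^3$. It is a law in every group whose elements have order at most $d$.

Next, suppose that $u$ is a law in a normal subgroup and $v$ is a law in the quotient. Choose $c\in\{a,b\}$ with $[v,v^c]\neq1$. Then $u(v,v^c)$ is a non-trivial law in the whole group, of length at most $|u|(|v|+2)$.

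Let $\Gamma_0$ be the solvable radical of $\Gamma$. The socle of $\Gamma/\Gamma_0$ is a product $T_1\times\cdots\times T_s$ of non-abelian simple groups, with $s=O(\log d)$. Let $\Gamma_1$ be the kernel of the action of $\Gamma$ on the set of factors. Then
$$\Gamma/\Gamma_1\leq\mathrm{Sym}(s),\qquad\Gamma_1/\Gamma_0\leq\prod_i\mathrm{Aut}(T_i).$$
By Landau's theorem, elements of $\mathrm{Sym}(j)$ have order $\exp O(\sqrt{j\log j})$. Any alternating $T_i$ has degree $O(\log d)$. So for large $d$, the word $v_d$ is a law in $\mathrm{Sym}(s)$, and in $\mathrm{Aut}(T_i)$ when $T_i$ is alternating.

Each $T_i$ has a proper subgroup of index at most $d$, as one sees by projecting a stabilizer chain of $\Gamma$ to this composition factor. By \cite[Theorem 1.1]{GMPS}, for all but finitely many non-alternating simple groups $T$, element orders in $\mathrm{Aut}(T)$ are at most the least index of a proper subgroup of $T$. Hence, for large $d$, the word $v_d$ is a law in both $\Gamma/\Gamma_1$ and $\Gamma_1/\Gamma_0$.

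The derived length of a finite solvable group is at most logarithmic in its composition length \cite{Gl}. So $\Gamma_0$ has derived length $O(\log\log d)$, and satisfies a law of length $(\log d)^{O(1)}$ independent of $\Gamma$. Combining the three layers gives a law of length $d^6(\log d)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose a free subgroup $F(a,b,t)\leq L$. Put $A_i=t^i\gen{a,b}t^{-i}$ and $H=\gen{A_1,\ldots,A_m}$. Then $H$ is free of rank $2m$, and $H\cap A_0=1$. Let $d=\lfloor n^{1/7}\rfloor$, and let $g\in A_0$ be the word from Lemma \ref{law}. Then $g\notin H$, and $\norm g\leq n$ for large $n$.

Suppose that $\varphi:L\to Q$ has $|Q|\leq d^{m+1}$. Let $q_j$ be the order of $\varphi\gen{A_0,\ldots,A_{j-1}}$, with $q_0=1$. Since $q_{m+1}\leq d^{m+1}$, we have $q_{j+1}/q_j\leq d$ for some $0\leq j\leq m$. Conjugation by $\varphi(t)$ shows that $\varphi\gen{A_1,\ldots,A_j}$ also has order $q_j$. It therefore has index at most $d$ in $\varphi\gen{A_0,\ldots,A_j}$, and so
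$$[\varphi(A_0):\varphi(A_0)\cap\varphi(H)]\leq d.$$
By Lemma \ref{law}, $\varphi(g)$ acts trivially on the cosets of this intersection in $\varphi(A_0)$. Thus $\varphi(g)\in\varphi(H)$. Finally, $d^{m+1}\geq n^{m/7}$ for large $n$.
\end{proof}

\begin{rk}
For these subgroups of $L=F(a,b,t)$, linear growth of the exponent in $m$ is the true rate. The subgroup $K=A_0*\cdots*A_m*\gen{t^{m+1}}$ is normal of index $m+1$, and it has a retraction $r$ onto $H$. Let $\psi:K\to SL(2,\Z)$ be faithful. For $g\in K-H$, the matrices $\psi(g)$ and $\psi(r(g))$ differ modulo some prime $p=O(\norm g)$. The kernel of $(\psi,\psi r)$ modulo $p$ has normal core of index at most $(m+1)p^{6(m+1)}$ in $L$, and the corresponding quotient separates $g$ from $H$. So the optimal exponent for $H$ lies between $m/7$ and $6(m+1)$.
\end{rk}

\begin{thebibliography}{99}
\bibitem{Agol} I. Agol, The virtual Haken conjecture, Doc. Math. 18 (2013), 1045--1087.
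\bibitem{BR} K. Bou-Rabee, Quantifying residual finiteness, J. Algebra 323 (2010), 729--737.
\bibitem{BT} H. Bradford, A. Thom, Short laws for finite groups and residual finiteness growth, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{BK} K. Brown, O. Kharlampovich, Quantifying separability in limit groups via representations, arXiv:2303.03644.
\bibitem{Chen} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977), 831--879.
\bibitem{Dah} F. Dahmani, Combination of convergence groups, Geom. Topol. 7 (2003), 933--963.
\bibitem{Davis} M. Davis, The Geometry and Topology of Coxeter Groups, Princeton University Press, 2008.
\bibitem{Gl} S. Glasby, The composition and derived lengths of a soluble group, J. Algebra 120 (1989), 406--413.
\bibitem{GMPS} S. Guest, J. Morris, C. Praeger, P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, Trans. Amer. Math. Soc. 367 (2015); arXiv:1301.5166.
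\bibitem{HP} M. Hagen, P. Patel, Quantifying separability in virtually special groups, Pacific J. Math. 284 (2016), 103--120.
\bibitem{Hag} F. Haglund, Isometries of CAT(0) cube complexes are semi-simple, arXiv:0705.3386.
\bibitem{HW} F. Haglund, D. Wise, Special cube complexes, Geom. Funct. Anal. 17 (2008), 1551--1620.
\bibitem{Hig} G. Higman, Ordering by divisibility in abstract algebras, Proc. London Math. Soc. (3) 2 (1952), 326--336.
\bibitem{Hr} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, Algebr. Geom. Topol. 10 (2010), 1807--1856.
\bibitem{KM} O. Kharlampovich, A. Myasnikov, Irreducible affine varieties over a free group II, J. Algebra 200 (1998), 517--570.
\bibitem{KV} O. Kharlampovich, A. Vdovina, Quantifying separability in RAAGs via representations, arXiv:2403.17964.
\bibitem{KT} G. Kozma, A. Thom, Divisibility and laws in finite simple groups, Math. Ann. 364 (2016), 79--95.
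\bibitem{LMP} L. Louder, D. B. McReynolds, P. Patel, Zariski closures and subgroup separability, Selecta Math. 23 (2017), 2019--2027.
\bibitem{MM} A. Minasyan, L. Mineh, Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups, Algebr. Geom. Topol. 25 (2025); arXiv:2207.03362.
\bibitem{O1} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, Mem. Amer. Math. Soc. 179 (2006), no. 843.
\bibitem{O2} D. Osin, Peripheral fillings of relatively hyperbolic groups, Invent. Math. 167 (2007), 295--326.
\bibitem{PR} J.-E. Pin, C. Reutenauer, A conjecture on the Hall topology for the free group, Bull. London Math. Soc. 23 (1991), 356--362.
\bibitem{RZ} L. Ribes, P. Zalesskii, On the profinite topology on a free group, Bull. London Math. Soc. 25 (1993), 37--43.
\bibitem{SW} M. Sageev, D. Wise, Cores for quasiconvex actions, Proc. Amer. Math. Soc. 143 (2015), 2731--2741.
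\bibitem{Sh} S. Shepherd, Product separability for special cube complexes, arXiv:2412.08248.
\bibitem{Wise} D. Wise, The Structure of Groups with a Quasiconvex Hierarchy, Ann. of Math. Studies 209, Princeton University Press, 2021.
\end{thebibliography}

\end{document}
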